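\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
 \newtheorem{exm}[thm]{Example}
 \newtheorem{dfn}[thm]{Definition}
 \numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\def\Z{\mathbb{Z}}
\def\Ss{\mathscr{S}}
\def\Ts{\mathscr{T}}
\def\Es{\mathscr{E}}
\def\M{\mathcal{M}}
\def\A{\mathcal{A}}
\def\one{\mathbf{1}}

\title[Totally disconnected groups of type I]{On the structure of totally disconnected locally compact groups of type I}
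\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22D05, 22D10, 22D25, 43A07.}
\keywords{Type I group, Thoma's theorem, totally disconnected locally compact group, elementary group, locally elliptic radical, contraction group, amenable group}

\begin{document}

\begin{abstract}
By Thoma's theorem, a discrete group of type I is virtually abelian. We prove a version of this theorem for all second countable totally disconnected locally compact groups. Such a group of type I is either abelian-by-compact modulo its locally elliptic radical, or has an open subgroup with a quotient that is a compact extension of a non-discrete compactly generated simple group. The first alternative holds for all solvable groups and all elementary groups of type I. It holds for all amenable ones unless there is an amenable simple group of the above kind, and no such group is known. For compactly generated groups the first alternative takes a sharper form: the closed subgroup generated by the contraction groups is locally elliptic, and the quotient by it is compact-by-virtually abelian.
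\end{abstract}
\maketitle

\section{Introduction}

A locally compact group is \textit{type I} if each of its unitary representations generates a type I von Neumann algebra. By Glimm's theorem \cite{Gli61}, the second countable groups of type I are exactly those whose irreducible unitary representations can be classified in a measurable way. One would therefore like to recognise the type I property from the structure of the group. For discrete groups this was achieved by Thoma \cite{Tho64,Tho68}: a discrete group is type I if and only if it is virtually abelian. There is also a criterion for simply connected solvable Lie groups \cite{AK71}, and linear algebraic groups over local fields of characteristic zero are always type I \cite{BE21}.

For totally disconnected locally compact (tdlc) groups, most structural results concern the non-amenable case. A non-amenable closed group acting minimally on a locally finite tree is type I if and only if it is two-transitive on the boundary. One direction is due to Caprace, Kalantar and Monod \cite{CKM23}, following \cite{HR19}, and the other to Houdayer and Morando \cite{HM26}. It was conjectured in \cite{CKM23} that every second countable type I group has a cocompact amenable subgroup. Neither of these statements places any restriction on an amenable group.

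The known results on amenable tdlc groups of type I concern particular families. Carter \cite{Car23} showed that $N \rtimes_\alpha \Z$ is type I whenever $\alpha$ is a contractive automorphism of a CCR group $N$. When $N$ is tdlc, these groups act on regular trees as \textit{scale groups}. Caprace and Carter \cite{CC25} characterised the type I groups among two-step nilpotent groups. In Carter's examples $N$ is \textit{locally elliptic}, meaning that each compact subset lies in a compact subgroup, and the quotient by $N$ is abelian. The present article shows that this shape is not an accident of the examples. We address the following problem.

\begin{prob}
What does the type I property imply about the structure of a tdlc group, and in particular of an amenable one?
\end{prob}

Write $\Rad(G)$ for the largest closed normal locally elliptic subgroup of $G$. Write $\Ss$ for the class of non-discrete, compactly generated, topologically simple tdlc groups. Our main result is the following alternative.

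\begin{thm}\label{thm:main}
Let $G$ be a second countable tdlc group of type I. Exactly one of the following holds:
\begin{enumerate}[(i)]
\item $G/\Rad(G)$ has a discrete torsion-free abelian normal subgroup with compact quotient;
\item some open subgroup of $G$ has a quotient which contains a group in $\Ss$ as a closed cocompact normal subgroup.
\end{enumerate}
\end{thm}

The second case occurs for $\mathrm{SL}_n(\mathbb{Q}_p)$ and for the automorphism group of a regular tree. It is excluded when $G$ has \textit{no simple section}, by which we mean that no closed subgroup of $G$ has a quotient in $\Ss$. Solvable groups have no simple section. Neither do the \textit{elementary} groups of Wesolek \cite{Wes15}, which are the groups built from profinite and discrete groups by extensions and increasing unions. It is, to our knowledge, an open problem whether $\Ss$ contains an amenable group (see \cite{CRW17}). If it does not, then (i) holds for every amenable tdlc group of type I.

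For compactly generated groups we can also say where the locally elliptic radical comes from. The \textit{contraction group} of $g \in G$ is $\con(g) := \{x \in G : g^n x g^{-n} \to 1 \text{ as } n \to \infty\}$.

\begin{thm}\label{thm:cg}
Let $G$ be a compactly generated second countable tdlc group of type I for which Theorem \ref{thm:main}(i) holds. Let $T$ be the closed subgroup generated by all the contraction groups in $G$. Then $\Rad(G)$ is open, $T \le \Rad(G)$, the group $\Rad(G)/T$ is compact, and $G/\Rad(G)$ is virtually $\Z^n$ for some $n \ge 0$.
\end{thm}

So, up to a compact group and a finite group, $G$ is an extension of $\Z^n$ by a locally elliptic group generated by contraction groups. In two situations the necessary condition is also sufficient. Recall that $G$ is \textit{uniscalar} if each of its elements normalises a compact open subgroup.

\begin{cor}\label{cor:thoma}
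Let $G$ be a second countable tdlc group with no simple section.
\begin{enumerate}[(i)]
\item Suppose that $\Rad(G)$ is trivial. Then $G$ is type I if and only if it is CCR, if and only if it has a closed cocompact abelian normal subgroup.
\item Suppose that $G$ is compactly generated and uniscalar. Then $G$ is type I if and only if it has a compact open normal subgroup with virtually abelian quotient.
\end{enumerate}
\end{cor}

There is also a consequence for groups that are not totally disconnected.

\begin{cor}\label{cor:lie}
Let $G$ be a compactly generated second countable locally compact group of type I, with identity component $G^\circ$. Suppose that $G/G^\circ$ has no simple section, as is the case when $G$ is solvable. Then $G/\Rad(G)$ is a Lie group with virtually abelian group of components.
\end{cor}

Two questions are not settled here. We do not determine which groups in $\Ss$ are type I, and for this reason the statement for arbitrary amenable groups remains conditional. We also do not determine which locally elliptic groups are type I, so Theorem \ref{thm:cg} gives only a necessary condition in general.

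Thoma's theorem is used in our proofs. The difficulty in going beyond it is that the type I property does not pass to discrete subgroups, nor even to cocompact normal subgroups \cite{Chi23}. We therefore work throughout with open subgroups and their quotients. The main analytic tool is Lemma \ref{lem:mult}, a form of the classical fact that a type I C$^*$-algebra contains an element of rank at most one in every irreducible representation. It is close in spirit to Archbold's multiplicity theory \cite{Arc94}. We apply it to quasi-regular representations attached to convergent sequences of open subgroups. Limits of subgroups were used in a different way to disprove the type I property in \cite{CKM23,CLM22}. The group-theoretic input comes from \cite{BW04,CM11,RW18,Wes15}.

Section \ref{sec:elem} treats elementary groups. Section \ref{s:nonelem} shows that a non-elementary group of type I satisfies (ii), which completes the proof of Theorem \ref{thm:main}. Section \ref{s:cg} contains the proofs of Theorem \ref{thm:cg} and the corollaries, followed by examples and an open problem.

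\section{Preliminaries}

From now on, except in the proof of Corollary \ref{cor:lie}, all groups are second countable and tdlc. Quotients are taken by closed normal subgroups. We use freely that a closed cocompact subgroup of a compactly generated group is compactly generated.

\subsection{Locally elliptic groups}

The class of locally elliptic groups is closed under closed subgroups, quotients, extensions, and increasing unions of open subgroups \cite{Pla66}. The radical $\Rad(G)$ is characteristic, and $G/\Rad(G)$ has trivial radical. If $M$ is closed and normal in $G$, then $\Rad(M) = M \cap \Rad(G)$.

\begin{dfn}
We write $\Ts$ for the class of groups that satisfy condition (i) of Theorem \ref{thm:main}.
\end{dfn}

Groups in $\Ts$ are amenable.

\begin{lem}\label{lem:ab}
Suppose that $\Rad(G) = 1$, and let $A$ be a closed abelian normal subgroup of $G$.
\begin{enumerate}[(i)]
\item $A$ is discrete and torsion-free.
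\item If $G/A$ is compact, then the centraliser $C_G(A)$ is abelian. It is the set of elements of $G$ with relatively compact conjugacy class. In particular it is characteristic and self-centralising.
\item If, in addition, $G$ is compactly generated, then $C_G(A) \cong \Z^n$ and it has finite index in $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The union of the compact subgroups of $A$ is an open, characteristic, locally elliptic subgroup of $A$. It is therefore trivial.

(ii) Put $C := C_G(A)$ and let $U$ be a compact open subgroup of $C$. The subgroup $AU = A \times U$ has finite index in $C$. Its normal core in $C$ is $A \times U_1$ with $U_1$ open in $U$, and $U_1 = \Rad(A \times U_1) = 1$. Hence $C$ is discrete and centre-by-finite. By Schur's theorem $[C,C]$ is finite, and so it is trivial.

Elements of $C$ have compact conjugacy classes because $G/A$ is compact. Conversely, if $g$ has relatively compact conjugacy class, then $\{[g,a] : a \in A\}$ is a finite subgroup of $A$. So $g \in C$ by (i).

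(iii) The discrete cocompact subgroup $C$ is finitely generated. The compact group $G/C$ acts faithfully on it with open stabilisers, so $G/C$ is finite.
\end{proof}

It follows that a compactly generated group lies in $\Ts$ if and only if it has an open locally elliptic normal subgroup with virtually abelian quotient. This property passes to quotients.

\subsection{Elementary groups}

The class $\Es$ of \textit{elementary groups} is the smallest class that contains the profinite and the discrete groups and is closed under extensions and under countable increasing unions of open subgroups. The \textit{discrete residual} $\Res(G)$ is the intersection of the open normal subgroups of $G$. We need the following results.

\begin{enumerate}[(E1)]
\item The class $\Es$ is closed under closed subgroups and quotients. Every group $G$ has a smallest closed normal subgroup $\Res_\Es(G)$ with elementary quotient \cite[Theorems 1.3 and 1.5]{Wes15}.
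\item Each elementary group $G$ has an ordinal rank $\xi(G)$. If $G \ne 1$, then $\xi(\Res(O)) < \xi(G)$ for every compactly generated open subgroup $O$ of $G$ \cite[\S4]{Wes15}. In particular, no group in $\Ss$ is elementary.
\item If $G$ is compactly generated, then $G/\Res(G)$ has a compact open normal subgroup \cite[Corollary 4.1]{CM11}. In particular, $G/\Res(G)$ is elementary.
\item A non-compact compactly generated group with no infinite discrete quotient has a closed cocompact normal subgroup with exactly $n$ quotients in $\Ss$, where $0 < n < \infty$ \cite[Theorem A]{CM11}.
\end{enumerate}

Every group in $\Ts$ is elementary. The next lemma collects three further known facts; part (iii) is due to Reid and Wesolek \cite{RW18}.

\begin{lem}\label{lem:res}
Let $G$ be a group.
\begin{enumerate}[(i)]
\item If $H \le G$ is open, then $\Res(H) \le \Res(G)$, with equality when $H$ has finite index.
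\item If $G$ is compactly generated and $N$ is closed, cocompact and normal in $G$, then $G/\Res(N)$ has a compact open normal subgroup.
\item Let $G$ be compactly generated, let $R_1 \le R_2 \le \cdots$ be closed normal subgroups, and let $R$ be the closure of their union. For large $j$, the group $R/R_j$ has a compact open normal subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
(i) An open normal subgroup of $G$ meets $H$ in an open normal subgroup of $H$. If $H$ has finite index, then an open normal subgroup of $H$ has finitely many $G$-conjugates, and their intersection is open and normal in $G$.

(ii) We may assume that $\Res(N) = 1$. By (E3), $N$ has a compact open normal subgroup $V$. The normaliser of $V$ in $G$ is open and contains $N$, so it has finite index. Intersecting the conjugates of $V$, we may assume that $V$ is normal in $G$, and then that $V = 1$. Now $N$ is discrete and finitely generated, so it is centralised by a compact open subgroup $W$ of $G$. The normaliser of $W$ contains $NW$ and has finite index. Hence the normal core of $W$ is open.

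(iii) Let $U$ be a compact open subgroup and $S = USU$ a compact symmetric generating set. We have $UR = \bigcup_j UR_j$. So, for large $j$, two elements of $S$ that lie in the same left coset of $UR$ lie in the same left coset of $UR_j$. Apply this to $s$ and $us$, where $s \in S$ and $u \in U \cap R$. We find that $s^{-1}us \in UR_j \cap R = (U \cap R)R_j$. Thus $(U \cap R)R_j$ is normal in $G$.
\end{proof}

\subsection{Contraction groups}

We use two results of Baumgartner and Willis. If $L$ is closed and normal in $G$, then $\con(gL) = \con(g)L/L$ \cite[Theorem 3.8]{BW04}. If $\con(g)$ and $\con(g^{-1})$ are trivial, then $g$ normalises a compact open subgroup \cite[Proposition 3.24]{BW04}.

\subsection{Type I groups and a multiplicity bound}

The type I property passes to open subgroups and to quotients \cite[Proposition 6.E.21]{BH20}. By Thoma's theorem, every discrete quotient of an open subgroup of a type I group is virtually abelian. By Glimm's theorem, weakly equivalent irreducible representations of a type I group are equivalent.

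If $\varphi$ is a continuous function of positive type on $G$ and $b \in C^*(G)$, then $\varphi(b)$ denotes the value at $b$ of the associated positive functional. For fixed $b$, the number $\varphi(b)$ depends continuously on the normalised function $\varphi$ in the topology of uniform convergence on compact sets. For an open subgroup $H$, we write $\lambda_{G/H}$ for the representation on $\ell^2(G/H)$. The function of positive type attached to the vector $\delta_H$ is the indicator function $\one_H$.

\begin{dfn}
Unit vectors $\xi_1,\dots,\xi_d$ in a unitary representation $\sigma$ of $G$ are \textit{independent} if
\[ \langle S\xi_k,\xi_l\rangle = \delta_{kl}\,\langle S\xi_1,\xi_1\rangle \]
for all $k$ and $l$ and all $S$ in the commutant $\sigma(G)'$.
\end{dfn}

\begin{lem}\label{lem:mult}
Let $G$ be type I and let $\rho$ be a non-zero unitary representation of $G$. There is $b \in C^*(G)$, with $0 \le b \le 1$ and $\rho(b) \ne 0$, such that
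\[ \sum_{k=1}^d \langle \sigma(b)\xi_k,\xi_k\rangle \le 1 \]
whenever $\sigma$ is weakly contained in $\rho$ and $\xi_1,\dots,\xi_d$ are independent vectors of $\sigma$. Every $G$-conjugate of $b$ has the same properties.
\end{lem}

\begin{proof}
The non-zero type I algebra $B := \rho(C^*(G))$ contains a positive element $b_0$ of norm one such that $b_0Bb_0$ is commutative \cite[\S6.1 and Theorem 6.8.7]{Ped79}. Let $b$ be a lift of $b_0$ with $0 \le b \le 1$. The conjugates of $b_0$ have the same properties as $b_0$, so it is enough to prove the inequality for $b$.

Put $\M := \sigma(G)''$. By weak density, $\sigma(b)\M\sigma(b)$ is commutative. Hence $\sigma(b)$ has rank at most one in every irreducible representation of the C$^*$-algebra $\M$.

Define $v_k(S\xi_1) := S\xi_k$ for $S \in \M'$, and let $v_k$ vanish on the orthogonal complement of $\M'\xi_1$. By independence, the $v_k$ are partial isometries with mutually orthogonal ranges. They commute with $\M'$, so they lie in $\M$. For an irreducible representation $\pi$ of $\M$ we have
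\[ \Tr \pi\Big(\sum_k v_k^*\sigma(b)v_k\Big) = \Tr \pi\Big(\sigma(b)\sum_k v_kv_k^*\Big) \le 1. \]
Thus $\sum_k v_k^*\sigma(b)v_k$ has norm at most one. Evaluating it at the vector $\xi_1$ gives the inequality.
\end{proof}

\section{Elementary groups of type I}\label{sec:elem}

In this section we show that every elementary group of type I lies in $\Ts$. We first prove that, among type I groups, the class $\Ts$ is closed under extensions by discrete groups and under increasing unions. The result then follows by induction on the rank.

\subsection{Extensions by discrete groups}

The first lemma is an application of Mackey's theory of induced representations \cite{Mac76}.

\begin{lem}\label{lem:selfcent}
Let $G$ be type I and let $D$ be a discrete torsion-free abelian normal subgroup with $C_G(D) = D$. Then $G/D$ is compact.
\end{lem}

\begin{proof}
Let $\Omega \subseteq \widehat{D}$ be the set of injective characters. It is a $G$-invariant Borel set. It has full Haar measure, because $D$ is countable and torsion-free. An element of $G$ that fixes an injective character centralises $D$, so $G/D$ acts freely on $\Omega$. Hence $\ind_D^G\chi$ is irreducible for $\chi \in \Omega$, and two such representations are equivalent only if the characters lie in the same orbit.

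Haar measure on $\widehat{D}$ is $G$-invariant. By ergodic decomposition, there is an ergodic invariant probability measure $\nu$ with $\nu(\Omega) = 1$. For $\nu$-almost every $\chi$, the orbit of $\chi$ is dense in the support of $\nu$. By continuity of induction, the corresponding representations $\ind_D^G\chi$ are all weakly equivalent. Since $G$ is type I, they are all equivalent. So $\nu$ is concentrated on a single free orbit. It pulls back to a finite Haar measure on $G/D$, and $G/D$ is compact.
\end{proof}

\begin{prop}\label{prop:ext}
If a type I group $G$ has an open normal subgroup $M \in \Ts$, then $G \in \Ts$.
\end{prop}

\begin{proof}
Since $\Rad(M) = M \cap \Rad(G)$, we may assume that $\Rad(G) = 1$. By Lemma \ref{lem:ab}, $M$ has a discrete torsion-free abelian subgroup $A$ which is characteristic in $M$ and satisfies $C_M(A) = A$. The group $C := C_G(A)$ is normal in $G$, and it is discrete because $C \cap M = A$.

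By Thoma's theorem, $G/M$ has an abelian normal subgroup of finite index. Let $C_0$ be the intersection of its preimage with $C$. Then $C_0$ is normal in $G$, has finite index in $C$, contains $A$ in its centre, and satisfies $[C_0,C_0] \le A$.

We claim that $C_0$ is abelian. Let $x,y \in C_0$. As $C$ is discrete and normal, there is a compact open subgroup $W$ that centralises $x$ and $y$ and meets $C$ trivially. Then $\langle x,y\rangle$ is a discrete quotient of the open subgroup $\langle x,y\rangle \times W$, so it is virtually abelian. Hence $[x,y]^{m^2} = [x^m,y^m] = 1$ for some $m \ge 1$. Since $A$ is torsion-free, $[x,y] = 1$.

Now put $D := C_G(C_0)$. Then $C_0 \le D \le C$, so $D$ is discrete and centre-by-finite. Its commutator subgroup is finite and normal in $G$, hence trivial. Thus $D$ is abelian and self-centralising, and it is torsion-free by Lemma \ref{lem:ab}(i). By Lemma \ref{lem:selfcent}, $G/D$ is compact.
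\end{proof}

\subsection{Increasing unions}

\begin{prop}\label{prop:union}
Let $G$ be a type I group which is the union of compactly generated open subgroups $O_1 \le O_2 \le \cdots$, each belonging to $\Ts$. Then $G \in \Ts$.
\end{prop}

\begin{proof}
The hypotheses pass to quotients, so we may assume that $\Rad(G) = 1$. Put $R_j := \Rad(O_j)$. By Lemma \ref{lem:ab}, $R_j$ is open, and $O_j/R_j$ has a self-centralising free abelian normal subgroup $L_j/R_j$ of finite index. It consists of the elements of $O_j/R_j$ with finite conjugacy class.

\textit{Step 1: the limits of the $R_j$ and the $L_j$.} We have
\begin{equation}\label{eq:decr}
R_{j+1} \cap O_j \le R_j \quad\text{and}\quad L_{j+1} \cap O_j \le L_j.
\end{equation}
The first inclusion holds because $R_{j+1} \cap O_j$ is locally elliptic and normal in $O_j$. It implies that the image of $L_{j+1} \cap O_j$ in $O_j/R_j$ is abelian. This image has finite index, which gives the second inclusion.

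Let $R$ be the set of elements that lie in $R_j$ for all large $j$, and define $L$ similarly. These are normal subgroups of $G$. By \eqref{eq:decr}, $R \cap O_i$ is the intersection of the decreasing sequence $(R_j \cap O_i)_{j \ge i}$, and the same holds for $L$. So $R$ and $L$ are closed, and $R$ is locally elliptic. Hence $R = 1$. Since $[L,L] \le R$, the group $L$ is abelian. By Lemma \ref{lem:ab}(i), it remains to show that $G/L$ is compact.

\textit{Step 2: a bound on the finite groups $O_j/L_j$.} The group $G$ is amenable, so every unitary representation of $G$ is weakly contained in the regular representation. Let $b$ be given by Lemma \ref{lem:mult} for the regular representation. The translates of the functions $\one_U$, for compact open $U \le O_1$, span a dense subspace of $L^2(G)$. After conjugating $b$, we may therefore fix such a $U$ with $c := \one_U(b) > 0$. Put $d_j := [O_j : UL_j]$. We claim that
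\begin{equation}\label{eq:dj}
\one_{UR_j}(b) \le 1/d_j.
\end{equation}

Almost every character $\chi$ of $L_j/R_j$ is injective. For such $\chi$, the finite-dimensional representation $\pi_\chi := \ind_{L_j}^{O_j}\chi$ is irreducible. As $L_j/R_j$ is torsion-free, we have $U \cap L_j = U \cap R_j$. So the space of $U$-fixed vectors of $\pi_\chi$ has dimension
\[ d_j = [O_j : L_j]/[U : U \cap R_j]. \]
Regard an orthonormal basis of this space as a family of vectors in $\ind_{O_j}^G\pi_\chi$. The family is independent. Indeed, the compression to $\pi_\chi$ of an operator commuting with $G$ commutes with $O_j$, and hence is a scalar.

The sum of the diagonal coefficients of these $d_j$ vectors is the function
\[ \psi_\chi(g) := \int_U \Tr\pi_\chi(gu)\,du \quad (g \in O_j), \]
extended by zero to $G$. Here $du$ is normalised Haar measure. Lemma \ref{lem:mult} gives $\psi_\chi(b) \le 1$. By the character formula for induced representations,
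\[ \int \Tr\pi_\chi(g)\,d\chi = [O_j : L_j]\,\one_{R_j}(g). \]
Therefore $\int\psi_\chi\,d\chi = d_j\one_{UR_j}$, and \eqref{eq:dj} follows.

Since $R = 1$, compactness and \eqref{eq:decr} show that on any compact set $\one_{UR_j}$ agrees with $\one_U$ for large $j$. So the left side of \eqref{eq:dj} tends to $c$. Hence the numbers $d_j$ are bounded, say by the integer $d$.

\textit{Step 3: $L$ is cocompact.} Let $x_0,\dots,x_d \in G$. For each large $j$, two of these elements lie in the same left coset of $UL_j$. So there are $k \ne l$ such that $x := x_k^{-1}x_l$ lies in $UL_j$ for infinitely many $j$. By \eqref{eq:decr}, the compact sets $\{u \in U : u^{-1}x \in L_j\}$ are eventually decreasing. They are therefore eventually non-empty and have a common point. Thus $x \in UL$. We conclude that $[G : UL] \le d$.
\end{proof}

\subsection{Induction on the rank}

\begin{thm}\label{thm:elem}
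Every elementary group of type I belongs to $\Ts$.
\end{thm}

\begin{proof}
We prove a formally stronger statement by induction on $\xi(N)$: if a type I group $G$ has a closed cocompact normal subgroup $N$ which is elementary, then $G \in \Ts$. This is clear when $N = 1$.

Suppose that $N \ne 1$, and let $O$ be a compactly generated open subgroup of $G$. Then $N \cap O$ is cocompact in $O$, so it is a compactly generated open subgroup of $N$. By (E2), the group $R := \Res(N \cap O)$ has smaller rank than $N$. By Lemma \ref{lem:res}(ii), there is an open normal subgroup $M$ of $O$ that contains $R$ cocompactly. The group $M$ is type I, so $M \in \Ts$ by the induction hypothesis. Proposition \ref{prop:ext} gives $O \in \Ts$. As $G$ is an increasing union of such subgroups $O$, Proposition \ref{prop:union} gives $G \in \Ts$.
\end{proof}

\section{Non-elementary groups of type I}\label{s:nonelem}

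The induction above needs a rank, and a non-elementary group has none. In this section we show that the type I property itself supplies a substitute.

\subsection{Commensurated open subgroups}

For an open subgroup $H$ of $G$, let $\Comm(H)$ be the group of all $g \in G$ such that $H \cap gHg^{-1}$ has finite index in both $H$ and $gHg^{-1}$. The following observation goes back to Mackey \cite{Mac51}.

\begin{lem}\label{lem:comm}
Every operator that commutes with $\lambda_{G/H}(G)$ preserves the subspace $\ell^2(\Comm(H)/H)$.
\end{lem}

\begin{proof}
Let $S$ be such an operator and suppose that $\langle S\delta_H,\delta_{gH}\rangle \ne 0$. Then also $\langle S^*\delta_H,\delta_{g^{-1}H}\rangle \ne 0$. The vectors $S\delta_H$ and $S^*\delta_H$ are $H$-invariant and square-summable. So the $H$-orbits of $gH$ and $g^{-1}H$ are finite, that is, $g \in \Comm(H)$. The lemma follows on translating by elements of $\Comm(H)$.
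\end{proof}

\begin{prop}\label{prop:key}
Let $G$ be type I and let $\mathcal{F}$ be a non-empty family of compactly generated open subgroups of $G$. Some $O \in \mathcal{F}$ has the following property.

Let $E$ be a closed normal subgroup of $O$ with $O/E$ amenable. Let $H_1 \le H_2 \le \cdots$ be members of $\mathcal{F}$ which are contained in $O$ and whose union contains $E$. Then some open subgroup of finite index in $O$ is contained in $\Comm(H_j)$ for infinitely many $j$.
\end{prop}

\begin{proof}
Let $b$ be given by Lemma \ref{lem:mult} for $\rho := \bigoplus_{H \in \mathcal{F}}\lambda_{G/H}$. There is $O \in \mathcal{F}$ with $\lambda_{G/O}(b) \ne 0$. This positive operator has a non-zero diagonal entry, so after conjugating $b$ we have $c := \one_O(b) > 0$. We show that $O$ has the stated property.

Put $M := \bigcup_j H_j$ and $C_j := \Comm(H_j)$. Each $C_j$ is a union of cosets of $H_1$, and there are countably many such cosets. Passing to a subsequence, we may assume that every element of $O$ either lies in $C_j$ for all large $j$ or lies outside $C_j$ for all large $j$. The elements of the first kind form an open subgroup $\Lambda$, and $M \le \Lambda \le O$.

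If $\Lambda$ has finite index in $O$, then it is compactly generated. So it is generated by $H_1$ and finitely many elements, and $\Lambda \le C_j$ for large $j$, as required. We now suppose that $O/\Lambda$ is infinite and derive a contradiction.

Fix an integer $d > 2/c$. Choose a compact set $K \subseteq G$ and $\epsilon > 0$ such that every normalised function $\varphi$ of positive type with $|\varphi - \one_O| \le 2\epsilon$ on $K$ satisfies $\varphi(b) > c/2$. The functions constructed below vanish outside $O$, so we need only estimate them on $K_O := K \cap O$.

The group $O$ acts on $O/\Lambda$ through the amenable group $O/E$. So $\ell^2(O/\Lambda)$ has a sequence of almost invariant unit vectors. It has no non-zero invariant vector, so this sequence tends weakly to zero. By truncating, we obtain unit vectors $\zeta_1,\dots,\zeta_d \in \ell^2(O/\Lambda)$, with pairwise disjoint finite supports, such that
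\[ |\langle g\zeta_k,\zeta_k\rangle - 1| \le \epsilon \quad (g \in K_O). \]
Let $X \subseteq O$ be a finite set containing one representative of each coset in the union of the supports.

The group $\Lambda/E$ is also amenable. So there is a unit vector $\eta = \sum_{y \in Y}\eta_y\delta_{yM}$ in $\ell^2(\Lambda/M)$, where $Y \subseteq \Lambda$ is a finite set representing distinct cosets, such that
\[ |\langle h\eta,\eta\rangle - 1| \le \epsilon \quad (h \in X^{-1}K_OX \cap \Lambda). \]
Define unit vectors in $\ell^2(O/M)$ by
\begin{equation}\label{eq:xi}
\xi_k := \sum_{x \in X}\zeta_k(x\Lambda)\,x\eta \quad (1 \le k \le d).
\end{equation}
For $g \in K_O$ we have
\[ \langle g\xi_k,\xi_k\rangle = \sum \zeta_k(x\Lambda)\,\overline{\zeta_k(x'\Lambda)}\,\langle x'^{-1}gx\,\eta,\eta\rangle, \]
where the sum is over the pairs $x,x' \in X$ with $gx\Lambda = x'\Lambda$. Replacing each inner product on the right by $1$ gives $\langle g\zeta_k,\zeta_k\rangle$. By the Cauchy--Schwarz inequality this changes the sum by at most $\epsilon$. Hence $|\langle g\xi_k,\xi_k\rangle - 1| \le 2\epsilon$ on $K_O$.

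Now choose $j$ so large that:
\begin{enumerate}[(a)]
\item the compact set $Y^{-1}X^{-1}K_OXY \cap M$ is contained in $H_j$;
\item $Y \subseteq C_j$;
\item $x'^{-1}x \notin C_j$ for all distinct $x,x' \in X$.
\end{enumerate}
Put $\eta' := \sum_{y \in Y}\eta_y\delta_{yH_j} \in \ell^2(G/H_j)$, and define unit vectors $\xi_k'$ by \eqref{eq:xi} with $\eta'$ in place of $\eta$. By (a), the diagonal coefficient of $\xi_k'$ agrees with that of $\xi_k$ on $K_O$. It vanishes outside $O$. Therefore
\[ \langle\lambda_{G/H_j}(b)\xi_k',\xi_k'\rangle > c/2 \quad (1 \le k \le d). \]

Let $S$ commute with $\lambda_{G/H_j}(G)$. By (b) and Lemma \ref{lem:comm}, both $\eta'$ and $S\eta'$ are supported on $C_j/H_j$. By (c), we get $\langle Sx\eta',x'\eta'\rangle = \delta_{xx'}\langle S\eta',\eta'\rangle$ for $x,x' \in X$. Thus
\[ \langle S\xi_k',\xi_l'\rangle = \langle\zeta_k,\zeta_l\rangle\langle S\eta',\eta'\rangle, \]
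and $\xi_1',\dots,\xi_d'$ are independent. As $H_j \in \mathcal{F}$, Lemma \ref{lem:mult} gives $dc/2 < 1$. This contradicts the choice of $d$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:nonelem}
A non-elementary group of type I has a non-compact, compactly generated open subgroup with no infinite discrete quotient.
\end{thm}

\begin{proof}
Let $G$ be such a group, and let $\mathcal{F}$ be the family of its compactly generated open subgroups that are not elementary. The family is non-empty, since $\Es$ is closed under increasing unions. Let $O \in \mathcal{F}$ be given by Proposition \ref{prop:key}, and put $E := \Res_\Es(O)$. The group $O/E$ is elementary and type I, so it is amenable by Theorem \ref{thm:elem}.

Let $U \le O$ be compact and open, and put $M := EU$. Since $O$ is not elementary, neither is $E$, and hence neither is $M$. So $M$ is the union of a sequence $H_1 \le H_2 \le \cdots$ of members of $\mathcal{F}$ containing $U$. After passing to a subsequence, there is an open subgroup $O_0$ of finite index in $O$ with $O_0 \le \Comm(H_j)$ for all $j$. We may assume that $O_0$ is normal in $O$. Then $E \le O_0$.

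Put $R_j := \Res(H_j)$. The group $H_j/(H_j \cap E)$ is profinite, so $R_j \le E$. By Lemma \ref{lem:res}(i), the $R_j$ increase with $j$ and are normalised by $O_0$. Let $R$ be the closure of their union. It is normal in $M$ and in $O_0$.

By (E3), each $H_j/R_j$ is elementary. So $M/R$, which is an increasing union of quotients of these groups, is elementary, and so is its subgroup $E/R$. By Lemma \ref{lem:res}(iii) applied to $O_0$, the group $R/R_j$ is elementary for some $j$. Finally $O_0/E$ is elementary. It follows that $O_0/R_j$ is elementary, so $\Res_\Es(O_0) \le R_j$.

The subgroup $\Res_\Es(O_0)$ is normal in $O$ and has elementary quotient. It therefore contains $E$. We conclude that $R_j = E$. Hence $H_j = M$, so $M$ is compactly generated and $\Res(M) = E$ is cocompact in $M$. Every open normal subgroup of $M$ thus has finite index. The group $M$ is not compact, because it is not elementary.
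\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $G$ is elementary, then (i) holds by Theorem \ref{thm:elem}. Otherwise, let $M$ be the open subgroup given by Theorem \ref{thm:nonelem}. By (E4), $M$ has a closed cocompact normal subgroup $N$ such that the set of closed normal subgroups $L$ of $N$ with $N/L \in \Ss$ is finite and non-empty. Fix one such $L$. Its normaliser $M_0$ in $M$ is closed and has finite index, so it is open. The quotient $M_0/L$ contains $N/L$ as a closed cocompact normal subgroup, and (ii) holds.

The two cases exclude each other. Indeed, groups in $\Ts$ are elementary, and elementary groups have no simple section by (E1) and (E2).
\end{proof}

\section{Compactly generated groups}\label{s:cg}

In this section we prove Theorem \ref{thm:cg} and the two corollaries. The main step is to show that the radical of a compactly generated uniscalar type I group in $\Ts$ is compact.

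\subsection{Uniscalar groups}

\begin{lem}\label{lem:periodic}
Let $G$ be a unimodular group of type I and let $N$ be an open locally elliptic normal subgroup. Suppose that $g \in G$ normalises a compact open subgroup $V \le N$. Then every compact subset of $N$ lies in a compact open subgroup of $N$ that is normalised by $g$.
\end{lem}

\begin{proof}
Let $\lambda$ be the left regular representation, and let $p$ be the projection onto its $V$-fixed vectors. Put $\M := p\lambda(G)''p$. This is a type I von Neumann algebra. Since $G$ is unimodular, the vector $\one_V$ defines a faithful normal finite trace $\tau$ on $\M$. The elements $T_x := p\lambda(x)p$ are non-zero, and $\tau(T_y^*T_x) = 0$ unless $VxV = VyV$. The element $u := \lambda(g)p$ is a unitary of $\M$, and $\theta := \mathrm{Ad}\,u$ satisfies $\theta(T_x) = T_{gxg^{-1}}$.

Write $N$ as the union of compact open subgroups $V \le K_1 \le K_2 \le \cdots$ with $gK_mg^{-1} \le K_{m+1}$. The span $\A_m$ of $\{T_x : x \in K_m\}$ is a finite-dimensional C$^*$-algebra, and $\theta(\A_m) \subseteq \A_{m+1}$. Put $\A := \bigcup_m\A_m$.

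The algebra $\M$ is finite and type I, so it is a direct integral of matrix algebras over a measure space. For almost every point $s$ of this space we obtain a finite-dimensional representation $\rho_s$ of $\A$ and a unitary $u_s$ with $u_s\rho_s(a)u_s^* = \rho_s(\theta(a))$ for all $a \in \A$.

For some $m$ we have $\rho_s(\A) = \rho_s(\A_m)$. Put $I := \ker\rho_s \cap \A_{m+1}$, and identify $\rho_s(\A)$ with $\A_{m+1}/I$. On this algebra, $\mathrm{Ad}\,u_s$ is the map
\[ a + I \mapsto \theta(a) + I \quad (a \in \A_m). \]
This map depends only on the pair $(m,I)$, and there are countably many such pairs. So there is a countable set $\Sigma \subseteq \mathbb{T}$ that contains all eigenvalues of $\mathrm{Ad}\,u_s$ on $\rho_s(\A)$, for almost every $s$.

Let $x \in N$. Integrating over $s$, we see that $n \mapsto \tau(T_x^*\theta^n(T_x))$ is the Fourier transform of a non-zero positive measure concentrated on $\Sigma$. Such a measure is not a multiple of Lebesgue measure, so its Fourier transform is non-zero at some $n \ne 0$. For this $n$ we have $g^nVxVg^{-n} = VxV$.

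Thus every double coset of $V$ in $N$ has a finite orbit under conjugation by $g$. A compact subset of $N$ meets finitely many double cosets. The union of their orbits is compact, and together with $V$ it generates the required subgroup.
\end{proof}

\begin{prop}\label{prop:uniscalar}
Let $G \in \Ts$ be compactly generated, uniscalar and type I. Then $\Rad(G)$ is compact.
\end{prop}

\begin{proof}
A uniscalar group is unimodular. By Lemma \ref{lem:ab}, $N := \Rad(G)$ is open, and there is a subgroup $G_0 \ge N$ of finite index with $G_0/N \cong \Z^n$. Let $a_1,\dots,a_n \in G_0$ lift a basis. Choose a compact open subgroup $K_0 \le N$ which contains all commutators of the elements $a_i^{\pm1}$ and satisfies $G_0 = \langle K_0,a_1,\dots,a_n\rangle$.

For $1 \le r \le n$, let $K_r$ be the subgroup generated by the groups $a_r^mK_{r-1}a_r^{-m}$, $m \in \Z$. By Lemma \ref{lem:periodic}, each $K_r$ is compact. We show by induction on $r$ that $K_r$ is normalised by $a_1,\dots,a_r$. This is clear for $a_r$. Let $i < r$. The choice of $K_0$ implies, by induction on $|m|$, that $a_i \in K_r\,a_r^ma_ia_r^{-m}$ for all $m \in \Z$. The element $a_r^ma_ia_r^{-m}$ normalises $a_r^mK_{r-1}a_r^{-m}$. So $a_i$ conjugates this group into $K_r$. Thus $a_iK_ra_i^{-1} \le K_r$, and equality holds by unimodularity.

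It follows that $K_n$ is normal in $G_0$. The quotient $G_0/K_n$ is abelian, is generated by $n$ elements, and maps onto $G_0/N \cong \Z^n$. Hence $N = K_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cg}]
By Lemma \ref{lem:ab}, $\Rad(G)$ is open and $G/\Rad(G)$ is virtually $\Z^n$. Contraction groups have trivial image in a discrete quotient, so $T \le \Rad(G)$. By the results of Baumgartner and Willis quoted above, all contraction groups in $G/T$ are trivial and $G/T$ is uniscalar. The group $G/T$ is compactly generated, is type I, and lies in $\Ts$. Its radical $\Rad(G)/T$ is compact by Proposition \ref{prop:uniscalar}.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:thoma}]
(i) CCR groups are type I, and Theorem \ref{thm:main} shows that if $G$ is type I then it has a closed cocompact abelian normal subgroup.

Conversely, let $A$ be such a subgroup and let $U$ be compact and open. The regular representation is a direct integral of the representations $\ind_A^G\chi$, $\chi \in \widehat{A}$. It is faithful on $C^*(G)$, because $G$ is amenable. In each $\ind_A^G\chi$ the space of $U$-fixed vectors has dimension at most $[G : AU]$. So the corner of $C^*(G)$ defined by $U$ has a separating family of representations of dimension at most $[G : AU]$, and all its irreducible representations obey the same bound. Thus every irreducible representation of $G$ has a finite-dimensional space of $U$-fixed vectors, for every $U$. This means that $G$ is CCR.

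(ii) Necessity follows from Theorem \ref{thm:main}, Lemma \ref{lem:ab} and Proposition \ref{prop:uniscalar}.

Conversely, let $K$ be a compact open normal subgroup with $G/K$ virtually abelian. By Mackey's little group method \cite[Theorem 3.11]{Mac76}, each factor representation of $G$ is induced from a factor representation of the same type of the stabiliser $G_\sigma$ of some $\sigma \in \widehat{K}$. The latter representation restricts to a multiple of $\sigma$ on $K$, so it factors through $G_\sigma/\ker\sigma$. This discrete group has a finite normal subgroup with finitely generated virtually abelian quotient. It is therefore virtually abelian, and hence type I.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lie}]
Let $Y$ be the preimage in $G$ of $\Rad(G/G^\circ)$. By Theorems \ref{thm:main} and \ref{thm:cg}, $Y$ is open. Since $Y/Y^\circ$ is locally elliptic, $Y/\Rad(Y)$ is a Lie group \cite[Theorem 2.1]{CM13}. This group is open in $G/\Rad(G)$, which is therefore a Lie group as well. Its group of components is a discrete quotient of $G$, so it is virtually abelian by Thoma's theorem.
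\end{proof}

\subsection{Examples and an open problem}

We end with some examples that show the scope and the limits of the results.

\begin{exm}
\begin{enumerate}[(i)]
\item The group $(\bigoplus_{\mathbb{N}}\Z) \rtimes \prod_{\mathbb{N}}\{\pm1\}$ has trivial radical and is CCR by Corollary \ref{cor:thoma}(i). It is not virtually abelian. So the compact quotient in Theorem \ref{thm:main}(i) cannot be replaced by a finite one.
\item Let $(N,\alpha)$ be a non-trivial CCR tdlc contraction group. Then $N \rtimes_\alpha \Z$ is type I but not CCR \cite{Car23}, and in the notation of Theorem \ref{thm:cg} we have $T = N$ and $n = 1$. Direct products of such groups realise every value $n \ge 1$.
\item The conclusion of Theorem \ref{thm:cg} is not sufficient for the type I property. It holds for $N \rtimes_\alpha \Z$ whenever $(N,\alpha)$ is a tdlc contraction group, and many such $N$ are not type I \cite{CC25,Car23}.
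\item Let $G$ be a compactly generated type I group with no simple section. A torsion-free discrete subgroup of $G$ meets $\Rad(G)$ trivially, so it is finitely generated and virtually abelian. In particular, $G$ has no discrete subgroup isomorphic to $\Z \wr \Z$, to a non-abelian free group, or to the integer Heisenberg group. By contrast, the last of these is a lattice in a nilpotent Lie group of type I.
\end{enumerate}
\end{exm}

By Theorem \ref{thm:main}, the statement that all amenable tdlc groups of type I belong to $\Ts$ is equivalent to a negative answer to the following problem. We expect the answer to be negative, but we have not been able to prove it.

\begin{prob}
Is there an amenable group of type I with a closed cocompact normal subgroup in $\Ss$?
\end{prob}

\end{document}
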